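\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcounter{claim}[theorem]
\newenvironment{claim}%
 {\par\medskip\refstepcounter{claim}\noindent(\arabic{claim})\ \itshape}%
 {\par\medskip}
\newenvironment{proofclaim}%
 {\noindent\ignorespaces}%
 {\unskip\ This proves~(\arabic{claim}).\par\medskip}

\newcommand{\sm}{\setminus}

\title{A short proof of the decomposition theorem for triangle-free
  graphs with no induced subdivision of $K_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short, self-contained proof of the decomposition theorem of
  Trotignon and Vu\v{s}kovi\'c for triangle-free graphs with no induced
  subdivision of $K_4$.  We also shorten their proof that such graphs
  are 3-colorable when the girth is at least~5.

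  \medskip
  \noindent{\bf AMS Classification:} 05C75
\end{abstract}

\section{Introduction}

All graphs are finite and simple.  A graph \emph{contains} $F$ if it has
an induced subgraph isomorphic to $F$, and is \emph{$F$-free} otherwise.
An \emph{ISK4} is an induced subgraph that is a subdivision of $K_4$,
and a graph that has none is \emph{ISK4-free}.  A \emph{hole} is a
chordless cycle on at least four vertices.  A \emph{wheel} $(H,x)$ is a
hole $H$, the \emph{rim}, together with a vertex $x\notin H$, the
\emph{center}, that has three or more neighbors in $H$.  These neighbors
are the \emph{spokes}, and they cut $H$ into paths called
\emph{sectors}.

L\'ev\^eque, Maffray and Trotignon~\cite{LMT} gave a decomposition
theorem for ISK4-free graphs.  Trotignon and Vu\v{s}kovi\'c~\cite{TV}
sharpened it in the triangle-free case (see Theorem~\ref{th:main}), and
deduced that ISK4-free graphs of girth at least~5 are 3-colorable (see
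Theorem~\ref{th:color}).  The main task in~\cite{TV} is to find a wheel
whose sectors are separated by star cutsets.  Chudnovsky, Liu, Schaudt,
Spirkl, Trotignon and Vu\v{s}kovi\'c~\cite{CLSSTV} proved a finer
separation theorem on their way to 3-coloring all \{triangle,
ISK4\}-free graphs, and the method was recently carried over to classes
with triangles~\cite{LSW,CL}.  All these proofs work with \emph{proper}
wheels, in which the attachments of outside vertices are controlled
along the whole rim.  That control has to be restored whenever the rim
is rerouted, which leads to long case analyses.

The proof given here controls a single sector, and never modifies it.
We take a smallest wheel, keep its center $x$ and one sector, and
discard the rest.  We then build a new rim from two paths, each chosen
to have as few neighbors of $x$ as possible.  Starting from a smallest
wheel and minimizing the number of spokes are both ideas
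from~\cite{TV}.  What is new is that measuring everything against one
fixed sector makes proper wheels unnecessary, along with the appendices
and short connections of~\cite{TV}.  Lemmas~\ref{l:tripod}
and~\ref{l:wheel} below replace the seven lemmas in Section~3
of~\cite{TV}.

Section~\ref{sec:dec} states the theorem and collects three preliminary
lemmas.  Section~\ref{sec:proof} proves the theorem, using no outside
result.  Section~\ref{sec:deg2} treats graphs of girth at least~5.

\section{The decomposition theorem}
\label{sec:dec}

We identify a set of vertices with the subgraph it induces.  Two sets
\emph{touch} if they intersect or are joined by an edge.  We write
$N(X)$ for the set of vertices outside $X$ with a neighbor in $X$, and
$N[X]$ for $X\cup N(X)$.  If $X$ and $Z$ are disjoint, the vertices of
$N(X)\cap Z$ are the \emph{attachments} of $X$ on $Z$.  For a path $P$,
we write $P^*$ for its interior and $uPv$ for its subpath from $u$ to
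$v$.  In a triangle-free graph, every sector $S$ of a wheel $(H,x)$ has
a non-empty interior, and $S\cup\{x\}$ is a hole.

A graph is \emph{series-parallel} if it has no subdivision of $K_4$ as a
subgraph, induced or not.  A \emph{cutset} of $G$ is a possibly empty
set $C$ such that $G\sm C$ is disconnected.  Following~\cite{TV}, a
wheel $(H,x)$ gives a \emph{wheel decomposition} of $G$ if, for every
sector $S$, with ends $a$ and $b$ say, the set
$(N[x]\sm H)\cup\{a,b\}$ is a cutset that separates $S^*$ from
$H\sm S$.  Each of these is a \emph{star cutset}: one of its vertices is
adjacent to all the others.

\begin{theorem}[Trotignon and Vu\v{s}kovi\'c~\cite{TV}]
  \label{th:main}
  Every \{triangle, ISK4\}-free graph is series-parallel, is complete
  bipartite, has a clique cutset of size at most two, or has a wheel
  decomposition.
\end{theorem}

Let $Z$ be a hole.  A connected set $C$ disjoint from $Z$ is a
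\emph{tripod} on $Z$ if exactly three edges join $C$ to $Z$, and their
ends in $Z$ are distinct.  The next lemma is a form of the observation
in~\cite{CLSSTV} that no vertex can be ``linked'' to a hole.  It is
convenient because nothing needs to be checked about the edges
inside~$C$.

\begin{lemma}
  \label{l:tripod}
  In a \{triangle, ISK4\}-free graph, there is no tripod on a hole.
\end{lemma}

\begin{proof}
  Let $C$ be a tripod on $Z$, and let $c_1,c_2,c_3$ be the ends in $C$
  of the three edges; they need not be distinct.  Let $P$ be a shortest
  $c_1c_2$-path in $C$.  If $c_3\in P$, then $Z\cup P$ is an ISK4.
  Otherwise, let $R$ be a shortest path in $C$ from $c_3$ to a vertex
  $u$ that has a neighbor in $P$.  The first and last neighbors of $u$
  along $P$ are equal or non-adjacent, as there is no triangle.
  Deleting from $Z\cup P\cup R$ the vertices of $P$ strictly between
  them leaves an ISK4.
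\end{proof}

The next two lemmas are the triangle-free cases of Lemmas~3.3 and~2.2
of~\cite{LMT}, which~\cite{TV} uses without proof.  We prove them only
to be self-contained, and the first proof follows~\cite{LMT}.  Note that
$K_{3,3}$ minus an edge is a subdivision of $K_4$.

\begin{lemma}[see \cite{LMT}]
  \label{l:K33}
  A \{triangle, ISK4\}-free graph $G$ that contains $K_{3,3}$ is
  complete bipartite or has a clique cutset of size at most two.
\end{lemma}

\begin{proof}
  Take a maximal complete bipartite induced subgraph with sides $A$ and
  $B$ of size at least~3.  A vertex $v\notin A\cup B$ cannot have
  neighbors on both sides.  If it had two neighbors in $A$, then by
  maximality it would also have a non-neighbor in $A$, and these three
  vertices, $v$ and two vertices of $B$ would induce $K_{3,3}$ minus an
  edge.  So, by symmetry, $v$ has at most one neighbor in $A\cup B$.

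  We may assume that $G\sm(A\cup B)$ has a component $D$.  If $N(D)$ has
  at most one vertex on each side, it is the required cutset.
  Otherwise, let $P$ be a shortest path in $D$ that has two attachments
  on the same side, say $a,a'\in A$.  By minimality, the only edges
  between $P$ and $A$ join the ends of $P$ to $a$ and $a'$, and $P$ has
  at most one attachment on $B$.  So $P$, $a$, $a'$, a third vertex of
  $A$, and two vertices of $B\sm N(P)$ form an ISK4.
\end{proof}

\begin{lemma}[see \cite{LMT}]
  \label{l:begin}
  A \{triangle, ISK4\}-free graph that is not series-parallel contains a
  wheel or $K_{3,3}$.
\end{lemma}

\begin{proof}
  Assume there is no wheel.  A subdivision of $K_4$ provides a cycle $Z$
  and a connected set $D$, disjoint from $Z$, with at least three
  attachments on $Z$.  Choose $Z$ shortest, and then $D$ minimal.
  Suppose a chord splits $Z$ into two shorter cycles.  If one of them
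  has all the attachments, it can replace $Z$.  If not, either of them
  can, once the rest of $Z$ is added to $D$.  Hence $Z$ is a hole.
  Every vertex has at most two neighbors in $Z$, so $|D|\geq 2$.

  By minimality, each vertex of $D$ that is not a cutvertex of $D$ has a
  \emph{private} attachment, one adjacent to no other vertex of $D$.  If
  $D$ is not a path, it has three such vertices.  A fourth attachment
  would allow us to delete one of them, so $D$ is a tripod on $Z$,
  contrary to Lemma~\ref{l:tripod}.  Thus $D$ is a chordless path
  $d_1\dots d_k$.  Let $p$ and $r$ be private attachments of $d_1$
  and~$d_k$.

  Suppose there is exactly one other attachment $q$.  As $D$ is not a
  tripod, $q$ has at least two neighbors in $D$.  Let $H$ be the hole
  formed by $D$ and the $pr$-path of $Z\sm q$.  Since $(H,q)$ is not a
  wheel, $q$ has exactly two neighbors in $D$ and is adjacent to neither
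  $p$ nor $r$.  Then the $qp$-path of $Z\sm r$, with $p$ removed, is a
  tripod on $H$, a contradiction.

  So there are at least four attachments.  By minimality, $d_1$ has two
  private attachments $p,p'$, while $d_k$ has two private attachments
  $r,r'$, and there are no others.  If $r$ and $r'$ lie on the same
  $pp'$-path $A$ of $Z$, then $D\sm d_1$ is a tripod on the hole
  $A\cup\{d_1\}$.  Hence they do not, and $Z\cup D$ is a subdivision of
  $K_{3,3}$.  No edge of $K_{3,3}$ is actually subdivided, since
  deleting the vertices that subdivide it would leave an ISK4.
\end{proof}

\section{Proof of the decomposition theorem}
\label{sec:proof}

\begin{lemma}
  \label{l:wheel}
  Let $G$ be a \{triangle, ISK4\}-free graph, and let $S$ be a sector of
  a wheel $(H,x)$ of $G$.  Suppose that every vertex outside $N[x]$ has
  at most two neighbors in $S$.  Then some wheel with center $x$ gives a
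  wheel decomposition of $G$.
\end{lemma}

\begin{proof}
  Let $a$ and $b$ be the ends of $S$, let $Z$ be the hole $S\cup\{x\}$,
  and put $W=N(x)\sm\{a,b\}$.  Let $F$ be the component of
  $G\sm(W\cup\{x\})$ that includes~$S$.  So a connected set that avoids
  $W\cup\{x\}$ either lies in $F$ or does not touch~$F$.

  A \emph{connector} is a connected set, disjoint from $Z$, that meets
  $W$ and is joined to $S$ by exactly two edges, whose ends in $S$ are
  distinct.  Its \emph{weight} is the number of its vertices in $W$.
  For instance, $H\sm S$ is a connector.  A connector of weight~1 would
  be a tripod on $Z$, so the minimum weight $m$ of a connector is at
  least~2.

  In a connector of weight $m$, take a shortest path $L=v_1\dots v_k$
  between the two edges to $S$, say $v_1p$ and $v_kr$.  Then $L$ meets
  $W$, for otherwise adding to $L$ a shortest path of the connector from
  $L$ to $W$ would give a connector of weight~1.  So $L$ is itself a
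  connector of weight $m$.  Let $y_1,\dots,y_m$ be its vertices in $W$,
  in order from $v_1$, and put $M=y_1Ly_m$.  This path is the first half
  of the new rim.  The second half will run through $F$, so we first
  show that $M^*$ does not touch $F$.

  A \emph{tail} is a connected subset of $F\sm S$ in which exactly one
  vertex has neighbors in $S$.  Every vertex of $F\sm S$ is in a tail,
  and every connected subset of $F$ that does not touch $S$ is included
  in a tail: add a shortest path of $F$ leading to $S$, without its last
  vertex.

  \begin{claim}
    \label{c:tail}
    Let $i<m$ and $j>1$, possibly with $i=j$, and suppose that $y_i$ and
    $y_j$ have no neighbor in $S$.  Then no tail touches both $y_i$
    and~$y_j$.
  \end{claim}

  \begin{proofclaim}
    Suppose a tail $C$ does.  Since $C$ avoids $N[x]$, it has at most
    two attachments on $S$, by the hypothesis of the lemma.  If it has
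    two, then $C\cup\{y_i\}$ is a tripod on $Z$.  So a single edge joins
    $C$ to $S$; let $s$ be its end in $S$.  If $s\neq p$, then
    $C\cup v_1Ly_i$ is a connector of weight $i<m$.  If $s=p$, then
    $s\neq r$, and $C\cup y_jLv_k$ is a connector of weight $m-j+1<m$.
    Both contradict the definition of $m$.
  \end{proofclaim}

  \begin{claim}
    \label{c:three}
    If $m\geq 3$, then $M^*$ does not touch $F$.
  \end{claim}

  \begin{proofclaim}
    For $1<j<m$, the vertex $y_j$ is in $L^*$, so it has no neighbor in
    $S$.  By~(\ref{c:tail}) with $i=j$, it has no neighbor in $F\sm S$
    either.  Each component of $M^*\sm W$ contains a neighbor of such a
    vertex $y_j$.  So it does not lie in $F$, and hence does not
    touch~$F$.
  \end{proofclaim}

  \begin{claim}
    \label{c:two}
    If $m=2$, then $M^*$ does not touch $F$, and every chordless
    $y_1y_2$-path with interior in $F$ goes through $a$ or $b$.
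  \end{claim}

  \begin{proofclaim}
    Here $Z'=M\cup\{x\}$ is a hole.  If $a\notin\{p,r\}$, then
    $(L\sm M)\cup(S\sm a)$ is a tripod on $Z'$, with one edge to each of
    $y_1$, $y_2$ and $x$.  So, by symmetry, $\{p,r\}=\{a,b\}$.  As there
    is no triangle, $v_1,v_k\notin W$.  Hence $M\subseteq L^*$, and $M$
    does not touch~$S$.

    Let $P$ be a chordless $y_1y_2$-path with $P^*\subseteq F$.
    By~(\ref{c:tail}), $P^*$ is included in no tail, so it touches $S$.
    In particular $P$ cannot be $M$.  Thus $M^*$ does not lie in $F$,
    and hence does not touch $F$.  Now suppose that $P$ avoids $a$
    and~$b$.  Up to symmetry, $P^*$ touches $S\sm a$.  Then
    $P^*\cup(S\sm a)$ is a tripod on $Z'$, the three edges being $bx$
    and the two end-edges of $P$, a contradiction.
  \end{proofclaim}

  The vertex before $y_1$ and the vertex after $y_m$ in the sequence
  $p,v_1,\dots,v_k,r$ both belong to $F$.  So there is a chordless
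  $y_1y_m$-path $Q$ with interior in $F$.  Choose $Q$ with as few
  neighbors of $x$ as possible.  By~(\ref{c:three}) and~(\ref{c:two}),
  $H'=M\cup Q$ is a hole in which $x$ has at least three neighbors.  Let
  $T$ be any sector of the wheel $(H',x)$, and let $D$ be the component
  of $G\sm N[x]$ that includes $T^*$.

  \begin{claim}
    \label{c:sep}
    The ends of $T$ are the only spokes of $(H',x)$ with a neighbor
    in~$D$.
  \end{claim}

  \begin{proofclaim}
    Suppose that a spoke $w\notin T$ has a neighbor in $D$.  Since $y_1$
    and $y_m$ are spokes, $T$ is a subpath of $Q$ or of $M$.

    If $T\subseteq Q$, then $D\subseteq F$, so $w\notin M^*$, that is,
    $w\in Q$.  Let $u$ be the end of $T$ that lies between $T^*$ and $w$
    on $Q$.  The set $(Q\sm u)\cup D$ is connected, and a shortest
    $y_1y_m$-path in it contradicts the choice of $Q$.

    If $T\subseteq M$, then $D$ does not touch $F$, so $w\notin Q^*$,
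    that is, $w\in M$.  Let $u$ be the end of $T$ that lies between
    $T^*$ and $w$ on $M$.  The set $(L\sm u)\cup D$ is connected, and no
    edge joins $D$ to $S$.  So this set is a connector of weight $m-1$,
    a contradiction.
  \end{proofclaim}

  Every other sector has an end outside $T$, so by~(\ref{c:sep}) its
  interior is disjoint from $D$.  Thus $D$ contains no vertex of
  $H'\sm T$, and $N(D)$ consists of the ends of $T$ and of vertices of
  $N(x)\sm H'$.  Since $T$ was arbitrary, $(H',x)$ gives a wheel
  decomposition.
\end{proof}

\begin{theorem}
  \label{th:wheel}
  A \{triangle, ISK4\}-free graph that contains a wheel has a wheel
  decomposition.
\end{theorem}

\begin{proof}
  Let $(H,x)$ be a wheel with $|H|$ minimum, and let $S$ be one of its
  sectors.  The path $H\sm S$ contains a spoke and both its neighbors on
  $H$, so the hole $S\cup\{x\}$ is shorter than $H$.  This hole is
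  therefore not the rim of a wheel, and Lemma~\ref{l:wheel} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  By Lemma~\ref{l:begin}, the graph is series-parallel, contains
  $K_{3,3}$, or contains a wheel.  Apply Lemma~\ref{l:K33} in the second
  case and Theorem~\ref{th:wheel} in the third.
\end{proof}

\section{Vertices of degree at most 2}
\label{sec:deg2}

As in~\cite{TV}, we look for a vertex of small degree away from a
prescribed vertex or edge, and we argue by induction across star
cutsets.  The series-parallel case is handled in~\cite{TV} through
chordless graphs and a description of ``bad triples''.  We replace this
by a contraction, and use the following classical fact.

\begin{lemma}
  \label{l:sp}
  If $K$ is a clique of a series-parallel graph $J$ and $K\neq V(J)$,
  then some vertex outside $K$ has degree at most~2.
\end{lemma}

\begin{proof}
  Series-parallel graphs are the graphs with no $K_4$ minor.  The
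  edge-maximal ones on at least three vertices are obtained from
  triangles by repeatedly pasting along edges
  \cite[Proposition~7.3.1]{Diestel}.  Hence, if $J$ has at least four
  vertices, it has two non-adjacent vertices of degree at most~2, and
  one of them is outside $K$.  Smaller graphs have maximum degree at
  most~2.
\end{proof}

\begin{lemma}
  \label{l:deg2}
  Let $G$ be an ISK4-free graph of girth at least~5, and let $K$ be a
  possibly empty clique with $N[K]\neq V(G)$.  Then some vertex outside
  $N[K]$ has degree at most~2.
\end{lemma}

\begin{proof}
  We use induction on $|V(G)|$.  Suppose first that $G$ is
  series-parallel.  The stars $\{z\}\cup(N(z)\sm K)$, for $z\in K$, are
  disjoint because there is no triangle.  Contract each of them to a
  single vertex.  The result is series-parallel, and the new vertices
  form a clique.  As $G$ has no 4-cycle, a vertex outside $N[K]$ has at
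  most one neighbor in each star, so its degree is unchanged.  Now
  Lemma~\ref{l:sp} gives the required vertex.

  Otherwise, since $K_{3,3}$ has a 4-cycle, Lemma~\ref{l:begin} and
  Theorem~\ref{th:wheel} provide a wheel $(H,x)$ that gives a wheel
  decomposition.  The interiors of its sectors lie in distinct
  components of $G\sm N[x]$, and $K$ meets at most one component.  So
  there is a sector $T$ such that the component $D$ including $T^*$ is
  disjoint from $K$.  Let $G'$ be the proper induced subgraph
  $D\cup N[x]$, and let $K'$ be the clique $\{x\}\cup(K\cap N(x))$.  By
  the girth assumption $T^*$ contains an edge, and $K'\sm x$ has at most
  one vertex, which is not adjacent to both ends of that edge.  So some
  vertex of $G'$ lies outside $N[K']$.

  By induction, some vertex $v\in D\sm N[K']$ has degree at most~2 in
  $G'$, and it has the same degree in $G$.  Finally $v\notin N[K]$,
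  because each vertex of $K$ is in $K'$ or in a component of
  $G\sm N[x]$ other than $D$.
\end{proof}

\begin{theorem}[Trotignon and Vu\v{s}kovi\'c~\cite{TV}]
  \label{th:color}
  A non-empty ISK4-free graph of girth at least~5 has a vertex of degree
  at most~2, and is 3-colorable.
\end{theorem}

\begin{proof}
  Lemma~\ref{l:deg2} with $K=\emptyset$ gives the vertex.  Delete it,
  color the remaining graph by induction, and extend the coloring to the
  deleted vertex.
\end{proof}

\end{document}
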